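\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Linear equations and a genus threshold in $B_h$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tung asked whether a $B_h$ set in $\ZZ_N$ with no pairwise distinct solution to a translation-invariant equation in more than $2h$ variables must have size $o(N^{1/h})$. We prove this for every equation whose coefficients split into at least $h/2$ zero-sum parts. The result contains both the qualitative theorem of Conlon, Fox, Sudakov, and Zhao and of Prendiville on Sidon sets and Tung's theorem on subdivisions. With one more part we save a power of $\log N$. For an arbitrary equation in $k>2h$ variables, we lower the constant in Tung's upper bound for every $h$ and $k$. When $N$ is prime or the equation is translation invariant, the new constant is $O_h(k^{-1/h})$.

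The asymptotic saving holds for a class of sets that is wider than the $B_h$ sets, and in that class the threshold $h/2$ is shown to be optimal. For $B_h$ sets themselves, the question remains open below this threshold.
\end{abstract}
\maketitle

\section{Introduction}

A set $S\subset\ZZ_N$ is a \textit{$B_h$ set} if different multisets of $h$ elements of $S$ always have different sums. When $h=2$ it is a \textit{Sidon set}. Throughout, $h\ge2$ and
\[
r:=\lceil h/2\rceil,\qquad s:=\lfloor h/2\rfloor,\qquad C_h:=(r!\,s!)^{1/h}.
\]
Jia \cite{jia} and Chen \cite{chen} proved that a $B_h$ set has at most $(C_h+o(1))N^{1/h}$ elements, and the construction of Bose and Chowla \cite{bose} shows that $N^{1/h}$ is the right order. We study which linear equations must have solutions in a $B_h$ set of this order.

\subsection{Linear equations in $B_h$ sets}

Consider an equation
\[
E:\ \sum_{i=1}^k c_ix_i=0
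\]
with nonzero integer coefficients. It is \textit{translation invariant} if $\sum_ic_i=0$. Call a set \textit{$E$-free} if it contains no solution with $x_1,\dots,x_k$ pairwise distinct. Large Sidon sets satisfy an analog of Roth's theorem.

\begin{theorem}[Conlon--Fox--Sudakov--Zhao \cite{cfsz}, Prendiville \cite{prendiville}]\label{thm:sidon}
If $E$ is translation invariant and $k\ge5$, then every $E$-free Sidon set in $\ZZ_N$ has size $o(N^{1/2})$.
\end{theorem}

Jing, Pohoata, and Xu \cite{jpx} showed that the saving is at least $\exp(-c(\log\log N)^{1/7})$. Extending Theorem~\ref{thm:sidon} to $h\ge3$ is an open problem, discussed along with its graph counterpart in Conlon's survey \cite{conlon}. The sparse removal lemmas for longer cycles of Pascadi \cite{pascadi} and Zhang \cite{zhang} need an additional hypothesis on dense pairs. The closest earlier work is that of Tung.

\begin{theorem}[Tung \cite{tung}]\label{thm:tung}
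Let $h\ge3$ and let $S\subset\ZZ_N$ be an $E$-free $B_h$ set.
\begin{enumerate}
\item[(a)] If $k>2h$ and $N$ is coprime to $c_1\cdots c_k$, then $|S|\le(D_{h,k}+o(1))N^{1/h}$. Here $D_{h,k}<C_h$ is an explicit constant that strictly decreases to $2^{-1/h}C_h$ as $k\to\infty$.
\item[(b)] If $E$ is translation invariant, $k\ge3h$, and $E$ is an $h$-subdivision, meaning that it has the form $\sum_jd_j(x_{j,1}+\dots+x_{j,h})=0$, then $|S|=o(N^{1/h})$.
\end{enumerate}
\end{theorem}

Tung asked whether the conclusion of (b) holds for all translation-invariant equations with $k>2h$. We strengthen both parts of the theorem. The first result answers the question in a range described by Ruzsa's notion of genus \cite{ruzsa}.

\begin{definition}[Genus]
The \textit{genus} of a translation-invariant equation is the largest $g$ for which $[k]$ has a partition into nonempty sets $I_1,\dots,I_g$ with $\sum_{i\in I_j}c_i=0$ for every $j$.
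\end{definition}

\begin{theorem}\label{thm:genus}
Let $E$ be a translation-invariant equation in $k>2h$ variables with genus $g\ge h/2$. If $S\subset\ZZ_N$ is an $E$-free $B_h$ set, then
\[
|S|=o\bigl(N^{1/h}\bigr).
\]
Moreover, there is $c=c(h,E)>0$ such that $|S|\ll N^{1/h}(\log N)^{-c}$ if $g\ge h/2+1$, and $|S|\ll N^{1/h-c}$ if $g\ge h+1$.
\end{theorem}

For $h=2$ the condition $g\ge h/2$ always holds, so we recover Theorem~\ref{thm:sidon}, and for $g\ge2$ we improve the rate in \cite{jpx}. A translation-invariant $h$-subdivision consists of $h$ identical zero-sum parts, so Theorem~\ref{thm:tung}(b) follows too. We need only half as many parts, and they may be unrelated to one another. For example, every $B_3$ set of size $\Omega(N^{1/3})$ contains a pairwise distinct solution to
\[
x_1+x_2-2x_3+3x_4+4x_5+5x_6-12x_7=0
\]
once $N$ is large. The hypothesis $k>2h$ cannot be weakened, since the equation defining $B_h$ sets has $2h$ variables and genus $h$. The theorem also applies to $B_h$ sets of integers in $[N]$, by reducing modulo $1+N\sum_i|c_i|$.

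A long equation with small coefficients automatically has large genus.

\begin{corollary}\label{cor:height}
Let $E$ be translation invariant with $k>2h$ and $k\ge h\max_i|c_i|$. Then every $E$-free $B_h$ set in $\ZZ_N$ has size $o(N^{1/h})$.
\end{corollary}

In particular, Tung's question has a positive answer for all equations with coefficients in $\{\pm1,\pm2\}$. Given $h$ and any bound on the coefficients, it has a positive answer for all but finitely many equations.

Our second result applies to every equation covered by Theorem~\ref{thm:tung}(a).

\begin{theorem}\label{thm:constant}
Let $k>2h$ and $q:=\lfloor k/r\rfloor$. Suppose that $N$ is coprime to $c_1\cdots c_k$. Let $d$ be the least positive divisor of $N$ that does not divide $\sum_ic_i$, with $d=\infty$ if there is none. If $S\subset\ZZ_N$ is an $E$-free $B_h$ set, then
\[
|S|^h\le\Bigl(\frac1q+\frac{q-2}{qd}+o(1)\Bigr)C_h^hN .
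\]
In particular $|S|\le(2^{-1/h}C_h+o(1))N^{1/h}$. If $N$ is prime or $E$ is translation invariant, then $|S|\le(q^{-1/h}C_h+o(1))N^{1/h}$.
\end{theorem}

Thus the limiting value of $D_{h,k}$ is already a valid constant at $k=2h+1$. For $h=3$ and $k=7$, the bound on $|S|^3/N$ drops from $1.93\ldots$ to $1$, and to $2/3$ in the prime and invariant cases.

The theorem is sharp in two senses. First, if $T\subset\ZZ_M$ is $B_h$, then $\{2t+1:t\in T\}\subset\ZZ_{2M}$ is $B_h$ and has no solution to $x_1+\dots+x_k=0$ for odd $k$. So any general constant below $2^{-1/h}C_h$ would improve the Jia--Chen bound. Second, for prime $N$, a Bose--Chowla set in the interval $[1,N/k)$ has no solution to the same equation and has size $(1-o(1))(N/k)^{1/h}$. So the order $k^{-1/h}$ is optimal in the prime case, and for $h=2$ the constant is optimal as well.

\subsection{The genus threshold}

Our proofs use the $B_h$ property only through one parameter.

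\begin{definition}
For $S\subset\ZZ_N$ with $|S|\ge2$, a \textit{reduced representation} of $t$ is a tuple in $S^h$ with
\[
t=x_1+\dots+x_r-y_1-\dots-y_s,\qquad x_i\ne y_j\text{ for all }i,j.
\]
Let $m(S)$ be the largest number of reduced representations of any $t\in\ZZ_N$, and put
\[
K(S):=\frac{m(S)N}{|S|^h}.
\]
\end{definition}

A $B_h$ set has $m(S)\le C_h^h$ by Lemma~\ref{lem:reduced}, so Theorem~\ref{thm:genus} is a special case of the following.

\begin{theorem}\label{thm:general}
Let $E$ be a translation-invariant equation in $k>2h$ variables with genus $g\ge h/2$. Then $K(S)\to\infty$ as $N\to\infty$, uniformly over $E$-free sets $S\subset\ZZ_N$ with $|S|\ge2$. Moreover, for some $c=c(h,E)>0$, we have $K(S)\gg(\log N)^c$ if $g\ge r+1$, and $K(S)\gg N^c$ if $g\ge h+1$.
\end{theorem}

In this generality the condition $g\ge h/2$ is best possible.

\begin{theorem}\label{thm:construction}
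Let $1\le g<h/2$ and $k>2h$. There is a translation-invariant equation $E$ of genus $g$ in $k$ variables such that, for infinitely many $N$, some $E$-free set $S\subset\ZZ_N$ satisfies
\[
|S|\ge(N\log N)^{1/h},\qquad m(S)\ll\log N,
\]
and hence $K(S)\ll1$. For $g=1$ one may take $E$ to be $x_1+\dots+x_{k-1}=(k-1)x_k$.
\end{theorem}

The threshold arises as follows. Counting energy controls the $2h$-th moment of the Fourier transform of $S$. We show that on any bounded set of frequencies, the $2r$-th moment is already controlled by $K(S)$. After passing to a limit, a sum of only $r$ random elements of $S$ therefore has a square-integrable density. An equation of genus $r$ has enough trivial solutions to meet the density points of two such sums at once, and this forces many solutions. Kneser's theorem, applied to the same densities, gives Theorem~\ref{thm:constant}.

\subsection{Some remaining questions}

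We do not settle Tung's question for equations of genus less than $h/2$. For $h=3$ and $h=4$ only genus one is left, a typical case being $x_1+\dots+x_6=6x_7$ in $B_3$ sets. By Theorem~\ref{thm:construction}, a positive answer would have to use more about $B_h$ sets than the boundedness of $K(S)$. Our argument also gives no explicit rate at $g=r$, and we do not know whether a power saving holds for $r<g\le h$.

\subsection{Notation and conventions}

Implied constants and $o(1)$ terms may depend on $h$ and $E$. We write $e_N(x)=e^{2\pi ix/N}$ and $\wh f(\xi)=\sum_xf(x)e_N(-\xi x)$. The norm $\|\cdot\|_p$ uses counting measure, and $\|\cdot\|_{L^p}$ uses the relevant probability measure, which is uniform unless stated otherwise. The uniform probability measure on $S$ is $\mu_S$. If $\mu$ is a probability measure on $\ZZ_N$ and $X_1,\dots,X_k$ are independent with law $\mu$, set
\[
\Lambda_E(\mu):=N\,\PP\Bigl(\sum_ic_iX_i=0\Bigr)=\sum_\xi\prod_{i=1}^k\wh\mu(c_i\xi).
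\]
Multiplication by a nonzero integer $a$ is at most $|a|$-to-one on $\ZZ_N$. In any abelian group with this property, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_\xi\prod_{i=1}^j|\phi(a_i\xi)|\le\max_i|a_i|\cdot\|\phi\|_p^p\qquad\text{if }|\phi|\le1\text{ and }1\le p\le j,
\end{equation}
for nonzero integers $a_i$. The factor $\max_i|a_i|$ can be omitted if multiplication by each $a_i$ is injective.

\section{Energy and smoothing}\label{sec:energy}

In this section $S\subset\ZZ_N$ has at least two elements, and we abbreviate $\mu=\mu_S$, $m=m(S)$ and $K=K(S)$. We have
\begin{equation}\label{eq:trivial}
N\le K|S|^h\qquad\text{and}\qquad K\ge3^{-h}.
\end{equation}
The first inequality says that $m\ge1$. For the second, split $S$ into two parts of size at least $|S|/3$, and take the $x_i$ from one part and the $y_j$ from the other.

The first lemma is the observation behind the Jia--Chen bound. The next two extend estimates of \cite[Section 2]{tung} from $B_h$ sets to arbitrary sets.

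\begin{lemma}[Reduced representations]\label{lem:reduced}
If $S$ is $B_h$, then $m\le r!\,s!$.
\end{lemma}

\begin{proof}
Let $(x,y)$ and $(x',y')$ be reduced representations of the same element. Then $(x,y')$ and $(x',y)$ are $h$-tuples with equal sums, so they agree as multisets. No entry of $x$ occurs in $y$, so the multiset $x$ is contained in $x'$. Hence $x'$ is a permutation of $x$, and $y'$ is a permutation of $y$.
\end{proof}

\begin{lemma}[Energy]\label{lem:energy}
We have $\|\wh\mu\|_{2h}^{2h}\ll K$.
\end{lemma}

\begin{proof}
Let $R_{a,b}(t)$ count the ways of writing $t$ as a sum of $a$ elements of $S$ minus a sum of $b$ elements of $S$, and let $R(t)$ count the reduced representations. Then
\[
R_{r,s}\le R+rs|S|R_{r-1,s-1}.
\]
Put $T:=\|\wh{1_S}\|_{L^{2h}}$. By Parseval, $\|R_{r,s}\|_2=T^h$ and $\|R_{r-1,s-1}\|_2\le T^{h-2}$. Also $\|R\|_2^2\le m|S|^h$. Therefore
\[
T^h\le(m|S|^h)^{1/2}+rs|S|T^{h-2}.
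\]
It follows that $T^{2h}\le4m|S|^h$ or $T^2\le2rs|S|$. In both cases $\|\wh\mu\|_{2h}^{2h}=NT^{2h}|S|^{-2h}\ll K$.
\end{proof}

\begin{lemma}[Degenerate solutions]\label{lem:degenerate}
If $k>2h$ and $S$ is $E$-free, then $\Lambda_E(\mu)\ll K|S|^{-1/2}$.
\end{lemma}

\begin{proof}
Every solution has $X_i=X_j$ for some $i\ne j$. For given $i,j$ this event has probability $1/|S|$. Condition on $X_i$ and $X_j$. At least $2h-1$ variables remain, so for every $t$, Fourier inversion, \eqref{eq:holder} and H\"older's inequality give
\[
N\,\PP\Bigl(\sum_{l\ne i,j}c_lX_l=t\Bigr)\ll\|\wh\mu\|_{2h-1}^{2h-1}\le N^{1/(2h)}\|\wh\mu\|_{2h}^{2h-1}\ll K|S|^{1/2}.
\]
The last step uses Lemma~\ref{lem:energy} and \eqref{eq:trivial}. Now sum over $i$ and $j$.
\end{proof}

The key estimate lowers the exponent from $2h$ to $2r$ after smoothing. For Sidon sets it is essentially the $L^2$ bound on the dense model in \cite{prendiville}.

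\begin{proposition}[Smoothing]\label{prop:smoothing}
Let $\Gamma\subset\ZZ_N$ and $0<\eta<1$. There is a probability measure $\beta$ on $\ZZ_N$ such that $0\le\wh\beta\le1$ everywhere, $\wh\beta\ge1-\eta$ on $\Gamma$, and
\[
\sum_\xi|\wh\mu(\xi)|^{2r}\wh\beta(\xi)\le K+\frac{h^2(8/\eta)^{|\Gamma|}}{|S|}.
\]
\end{proposition}

\begin{proof}
Divide the unit circle into at most $8/\eta$ arcs of length at most $\eta$. By pigeonhole there is $B\subset\ZZ_N$ with $|B|\ge(\eta/8)^{|\Gamma|}N$ such that, for each $\xi\in\Gamma$, the values $e_N(\xi b)$ with $b\in B$ lie in a single arc. Let $\beta$ be the law of the difference of two independent uniform elements of $B$. Then $\wh\beta=|\wh{\mu_B}|^2\in[0,1]$, we have $\wh\beta\ge\cos\eta\ge1-\eta$ on $\Gamma$, and $\beta\le1/|B|$ pointwise.

Take independent $X_1,\dots,X_r,Y_1,\dots,Y_r$ with law $\mu$ and $Z$ with law $\beta$. The sum to be bounded equals
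\[
N\,\PP(X_1+\dots+X_r-Y_1-\dots-Y_r+Z=0).
\]
First consider outcomes with $X_i\ne Y_j$ for all $i\le r$ and $j\le s$. Condition on $Z$, and also on $Y_r$ if $h$ is odd. The other $h$ variables must form a reduced representation of a prescribed element, so these outcomes contribute at most $Nm/|S|^h=K$. The event that $X_i=Y_j$ for some $i\le r$ and $j\le s$ has probability at most $rs/|S|$. Conditioning on everything but $Z$ shows that it contributes at most $rsN/(|S||B|)$.
\end{proof}

\section{Linear equations in a limit group}\label{sec:limit}

This section proves the qualitative part of Theorem~\ref{thm:general}, Corollary~\ref{cor:height} and Theorem~\ref{thm:constant}. We pass to a compact group in the manner of Szegedy \cite{szegedy}, who treats limits of functions and deduces Roth's theorem from Lebesgue density. Here the limit is a measure, which we do not know to be absolutely continuous. Haar probability measure is denoted by $\lambda$, and dual groups are written additively.

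\begin{lemma}[Limit measure]\label{lem:limit}
Let $k>2h$. Suppose that $N_n\to\infty$ and that $S_n\subset\ZZ_{N_n}$ are $E$-free sets with $K(S_n)\le\kappa$. Then there are a compact metrizable abelian group $G$ and a Borel probability measure $\mu$ on $G$ such that
\begin{equation}\label{eq:limit}
\sum_{\xi\in\wh G}|\wh\mu(\xi)|^{2r}\le\kappa,\qquad\sum_{\xi\in\wh G}\prod_{i=1}^k\wh\mu(c_i\xi)=0.
\end{equation}
Multiplication by a nonzero integer $a$ is at most $|a|$-to-one on $\wh G$, and it is injective if $a$ is coprime to every $N_n$. The index of each open subgroup of $G$ divides $N_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Write $\mu_n=\mu_{S_n}$. By \eqref{eq:trivial}, $|S_n|\to\infty$. Fix a nonprincipal ultrafilter $\cU$, and on the ultraproduct $\prod_n\ZZ_{N_n}/\cU$ define
\[
\phi\bigl((\xi_n)_n\bigr):=\lim_{\cU}\wh{\mu_n}(\xi_n).
\]
This function is positive definite and $\phi(0)=1$. Any finitely many distinct elements of the ultraproduct have distinct representatives for $\cU$-almost all $n$. Apply Proposition~\ref{prop:smoothing} with $\Gamma$ equal to this set of representatives, take the limit along $\cU$, and let $\eta\to0$. This gives $\sum_\xi|\phi(\xi)|^{2r}\le\kappa$. In particular $\phi$ has countable support.

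The claims about multiplication by $a$ hold in every $\ZZ_{N_n}$, and hence in the ultraproduct. So the subgroup $\Delta$ generated by $\{\xi:\phi(c_1\xi)\ne0\}$ is countable. Give $\Delta$ the discrete topology and let $G$ be its dual, so that $\wh G=\Delta$. Bochner's theorem provides a probability measure $\mu$ on $G$ with $\wh\mu=\phi|_\Delta$. An open subgroup of index $\ell$ has an annihilator of order $\ell$ in $\Delta$. This finite group embeds in $\ZZ_{N_n}$ for $\cU$-almost all $n$, and then $\ell\mid N_n$.

It remains to prove the second relation in \eqref{eq:limit}. Fix $\eps>0$. By Lemma~\ref{lem:energy}, the sets $\Gamma_n:=\{\xi:|\wh{\mu_n}(c_1\xi)|\ge\eps\}$ have bounded size. Their ultraproduct is therefore a finite set $\Gamma\subset\Delta$, and
\[
\lim_\cU\sum_{\xi\in\Gamma_n}\prod_i\wh{\mu_n}(c_i\xi)=\sum_{\xi\in\Gamma}\prod_i\wh\mu(c_i\xi).
\]
Outside $\Gamma_n$ and $\Gamma$, the factor with $i=1$ has modulus at most $\eps$. Since $k-1\ge2h\ge2r$, inequality \eqref{eq:holder} bounds the omitted terms on both sides by $O(\eps\kappa)$. Finally $\Lambda_E(\mu_n)\to0$ by Lemma~\ref{lem:degenerate}. Let $\eps\to0$.
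\end{proof}

Let $G$ and $\mu$ be as in the lemma, and let $A$ be the support of $\mu$. For $J\subset[k]$, let $\nu_J$ be the law of $\sum_{i\in J}c_iX_i$, where the $X_i$ are independent with law $\mu$. Its support is the compact set
\[
A_J:=\Bigl\{\sum_{i\in J}c_ix_i:x_i\in A\Bigr\},\qquad A_\emptyset=\{0\}.
\]

\begin{lemma}[Density points]\label{lem:density}
There are $\sigma$-compact sets $W_J\subset A_J$ with $\nu_J(W_J)=1$, one for each $J\subset[k]$ with $|J|\ge r$, such that
\[
0\notin W_{J_1}+W_{J_2}+A_{J_0}
\]
whenever $[k]=J_0\sqcup J_1\sqcup J_2$ and $|J_1|,|J_2|\ge r$. If every $N_n$ is coprime to $c_1\cdots c_k$, then also $\lambda(W_J)\ge1/\kappa$.
\end{lemma}

\begin{proof}
Let $|J|\ge r$. We have $\wh{\nu_J}(\xi)=\prod_{i\in J}\wh\mu(c_i\xi)$, which is square summable by \eqref{eq:holder} and \eqref{eq:limit}. Thus $\nu_J$ has a nonnegative Borel density $f_J\in L^2(G)$. In the coprime case $\|f_J\|_{L^2}^2\le\kappa$, so by Cauchy--Schwarz every set of full $\nu_J$-measure has Haar measure at least $1/\kappa$.

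Put $U_J:=\{f_J>0\}$, and let $V_1\supset V_2\supset\cdots$ be a base of symmetric open neighborhoods of $0$. The functions
\[
x\mapsto\frac{\lambda(U_J\cap(x+V_j))}{\lambda(V_j)}
\]
converge to $1_{U_J}$ in $L^1$ as $j\to\infty$. Pass to a subsequence of the $V_j$ along which they converge almost everywhere, for all $J$ at once. The points of $A_J$ where the limit is $1$ have full $\nu_J$-measure. By inner regularity, they contain a $\sigma$-compact set $W_J$ of full $\nu_J$-measure.

Given the partition, consider $F(x):=\int f_{J_1}(y)f_{J_2}(x-y)\,d\lambda(y)$. This function is continuous and nonnegative, and its Fourier series converges absolutely. Hence
\[
\int F(-z)\,d\nu_{J_0}(z)=\sum_{\xi\in\wh G}\prod_{i=1}^k\wh\mu(c_i\xi)=0,
\]
and so $F$ vanishes on $-A_{J_0}$. On the other hand, let $w_1\in W_{J_1}$ and $w_2\in W_{J_2}$. For large $j$, more than half of the $v\in V_j$ satisfy $w_1+v\in U_{J_1}$, and more than half satisfy $w_2-v\in U_{J_2}$. Both conditions hold on a set of positive measure, so $F(w_1+w_2)>0$. Thus $w_1+w_2\notin-A_{J_0}$.
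\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, first assertion]
If the assertion fails, then Lemmas~\ref{lem:limit} and~\ref{lem:density} apply for some finite $\kappa$. Since $g\ge r$, we can merge parts to obtain a partition of $[k]$ into exactly $r$ nonempty zero-sum sets $I_1,\dots,I_r$. Each has at least two elements. Choose disjoint sets $J_1,J_2\subset[k]$, each containing exactly one element of every $I_j$, and let $J_0$ be the remaining indices.

Let $a_1,\dots,a_r$ be independent with law $\mu$, and set $x_i:=a_j$ for $i\in I_j$. The variables $x_i$ with $i\in J_1$ are independent, so $\sum_{i\in J_1}c_ix_i$ has law $\nu_{J_1}$ and almost surely lies in $W_{J_1}$. The same holds for $J_2$. The sum over $J_0$ almost surely lies in $A_{J_0}$. These three sums add up to
\[
\sum_{j=1}^r\Bigl(\sum_{i\in I_j}c_i\Bigr)a_j=0,
\]
which contradicts Lemma~\ref{lem:density}.
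\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
Let $M=\max_i|c_i|$. We use the standard bound on the length of a minimal zero-sum sequence. In a partition realizing the genus, no part has a proper nonempty zero-sum subset. Order the coefficients of a part by taking a positive one whenever the current sum is at most $0$, and a negative one otherwise. The nonempty partial sums lie in $[1-M,M]$ and are distinct by minimality, so the part has at most $2M$ elements. Hence $g\ge k/(2M)\ge h/2$, and the assertion just proved applies.
\end{proof}

For arbitrary equations we need the following form of Kneser's theorem.

\begin{theorem}[Kneser {\cite[Satz 1]{kneser}}]\label{thm:kneser}
Let $X,Y$ be nonempty $\sigma$-compact subsets of a compact abelian group with $\lambda(X+Y)<\lambda(X)+\lambda(Y)$. Then $H:=\{z:z+X+Y=X+Y\}$ is an open subgroup, and
\[
\lambda(X+Y)\ge\lambda(X)+\lambda(Y)-\lambda(H).
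\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Note that $q\ge3$. Suppose that the bound fails, with a fixed $\eps>0$ in place of $o(1)$, for sets $S_n\subset\ZZ_{N_n}$ with $N_n\to\infty$. Let $d_n$ be the corresponding values of $d$. After passing to a subsequence, either $d_n$ equals a finite constant $d_*$, or $d_n\to d_*:=\infty$. By Lemma~\ref{lem:reduced} we have $K(S_n)\le\kappa$, where
\begin{equation}\label{eq:kappa}
\frac q\kappa=1+\frac{q-2}{d_*}+q\eps.
\end{equation}
Apply Lemmas~\ref{lem:limit} and~\ref{lem:density}. Partition $[k]$ into sets $J_1,\dots,J_q$ of size at least $r$, and put
\[
\Sigma:=W_{J_1}+\dots+W_{J_q}.
\]
Lemma~\ref{lem:density} shows that $0\notin\Sigma$. Each $W_J$ has full $\nu_J$-measure and is therefore dense in $A_J$. So $\Sigma$ is dense in $A_{[k]}$.

Let $H$ be the stabilizer of $\Sigma$. Put $\theta:=\lambda(H)$ if $H$ is open, and $\theta:=0$ otherwise. The stabilizer of every partial sum $W_{J_1}+\dots+W_{J_j}$ lies in $H$, so $q-1$ applications of Theorem~\ref{thm:kneser} give
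\begin{equation}\label{eq:sigma}
\lambda(\Sigma)\ge\frac q\kappa-(q-1)\theta.
\end{equation}
As $q/\kappa>1$, the subgroup $H$ must be open, say of index $\ell=1/\theta$. Then $\Sigma$ is a union of cosets of $H$. It is thus closed, and so equals $A_{[k]}$. Since $0\notin\Sigma$, it is disjoint from $H$.

For any $a\in A$, the element $(\sum_ic_i)a$ lies in $\Sigma$ and hence outside $H$. So $\ell$ does not divide $\sum_ic_i$. But $\ell$ divides infinitely many $N_n$, which forces $\ell\ge d_*$. Combining $\lambda(\Sigma)\le1-1/\ell$ with \eqref{eq:sigma}, we obtain
\[
\frac q\kappa\le1+\frac{q-2}{\ell}\le1+\frac{q-2}{d_*},
\]
contrary to \eqref{eq:kappa}.

The remaining claims follow because $d\ge2$ always, $d\ge N$ when $N$ is prime, and $d=\infty$ when $E$ is translation invariant.
\end{proof}

\section{Quantitative savings}\label{sec:quant}

With one spare zero-sum part, Cauchy--Schwarz can replace the density argument. We start from a symmetric equation, which has many solutions in every set, and split its variables one at a time.

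\begin{proposition}[Polynomial counting]\label{prop:counting}
Let $\rho\ge1$ be an integer and let $E$ be translation invariant of genus $g\ge\rho+1$. There are $c,C>0$, depending only on $\rho$ and $E$, such that every probability measure $\mu$ on $\ZZ_N$ satisfies
\[
\Lambda_E(\mu)\ge cL^{-C},\qquad\text{where }L:=\|\wh\mu\|_{2\rho}^{2\rho}\ge1.
\]
\end{proposition}

\begin{proof}
Consider two equations with nonzero coefficients,
\[
E':\ (a+b)z+\sum_{i\in J}a_ix_i=0,\qquad E'':\ az+bz'+\sum_{i\in J}a_ix_i=0,
\]
where $|J|\ge2\rho+1$. We claim that
\begin{equation}\label{eq:split}
\Lambda_{E''}(\mu)\gg\bigl(\Lambda_{E'}(\mu)/L\bigr)^{2\rho+1},
\end{equation}
with a constant depending on $\rho$ and the coefficients.

Write $J=J_1\sqcup J_2$ with $|J_1|=\rho$ and $|J_2|\ge\rho+1$. For independent $X_i$ with law $\mu$, let $f_j(t):=N\,\PP(\sum_{i\in J_j}a_iX_i=t)$. Put $p:=2\rho/(\rho-1)$, with $p=\infty$ if $\rho=1$, so that the conjugate exponent is $p'=2\rho/(\rho+1)$. Parseval, the Hausdorff--Young inequality and \eqref{eq:holder} give
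\[
\|f_1\|_{L^2}\ll L^{1/2},\qquad
\|f_2\|_{L^p}\le\Bigl(\sum_\xi\prod_{i\in J_2}|\wh\mu(a_i\xi)|^{p'}\Bigr)^{1/p'}\ll L^{(\rho+1)/(2\rho)}.
\]
Let $w$ be uniform on $\ZZ_N$, let $Z$ be independent of $w$ with law $\mu$, and define
\[
u:=f_1(w-aZ),\qquad v:=f_2(-w-bZ).
\]
Then $\Lambda_{E'}(\mu)=\EE\,uv$ and $\Lambda_{E''}(\mu)=\EE_w(\EE_Zu)(\EE_Zv)$. Cauchy--Schwarz in $Z$ and then in $w$ gives
\[
\|uv\|_{L^{1/2}}=\bigl(\EE\sqrt{uv}\bigr)^2\le\Lambda_{E''}(\mu).
\]
With $\sigma:=2\rho/(2\rho-1)$ we have $1/\sigma=1/2+1/p$, so
\[
\|uv\|_{L^\sigma}\le\|f_1\|_{L^2}\|f_2\|_{L^p}\ll L^{(2\rho+1)/(2\rho)}.
\]
Interpolating by H\"older's inequality,
\[
\Lambda_{E'}(\mu)=\|uv\|_{L^1}\le\|uv\|_{L^{1/2}}^{1/(2\rho+1)}\|uv\|_{L^\sigma}^{2\rho/(2\rho+1)}\ll\Lambda_{E''}(\mu)^{1/(2\rho+1)}L.
\]
This proves \eqref{eq:split}.

Now take a zero-sum partition $I_1,\dots,I_g$ of $[k]$ and choose $i_j\in I_j$. Merging the variables indexed by $I_j\setminus\{i_j\}$, for each $j$, turns $E$ into
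\[
E_0:\ \sum_{j=1}^gc_{i_j}(x_j-y_j)=0,\qquad\text{for which}\quad\Lambda_{E_0}(\mu)=\sum_\xi\prod_{j=1}^g|\wh\mu(c_{i_j}\xi)|^2\ge1.
\]
We recover $E$ from $E_0$ by splitting off one variable at a time, $k-2g$ times in all. Every equation along the way has at least $2g\ge2\rho+2$ variables. Its coefficients are nonzero, since by maximality of $g$ no $I_j$ has a proper nonempty zero-sum subset. So \eqref{eq:split} applies at each step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, remaining assertions]
Write $\mu=\mu_S$ and $K=K(S)$.

\textbf{Case $g\ge h+1$.} Proposition~\ref{prop:counting} with $\rho=h$, together with Lemmas~\ref{lem:energy} and~\ref{lem:degenerate}, gives
\[
K^{-C}\ll\Lambda_E(\mu)\ll K|S|^{-1/2}.
\]
Thus $|S|\ll K^{2C+2}$, and \eqref{eq:trivial} yields $N\ll K^{1+h(2C+2)}$.

\textbf{Case $g\ge r+1$.} Let $C$ be the exponent in Proposition~\ref{prop:counting} for $\rho=r$. Set
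\[
\eta:=c_0K^{-C-1},\qquad\Gamma:=\{\xi:|\wh\mu(\xi)|\ge\eta\},
\]
where $c_0=c_0(h,E)>0$ is small. By \eqref{eq:trivial} we may assume $\eta<1$, and Lemma~\ref{lem:energy} gives $|\Gamma|\ll K\eta^{-2h}$.

Suppose that $|S|\ge(8/\eta)^{|\Gamma|}$. Take $\beta$ from Proposition~\ref{prop:smoothing} and put $\mu':=\mu*\beta$. Then $\|\wh{\mu'}\|_{2r}^{2r}\le K+h^2\ll K$, so $\Lambda_E(\mu')\gg K^{-C}$. Also $|\wh{\mu'}|\le|\wh\mu|$ and $|\wh\mu-\wh{\mu'}|\le\eta$ everywhere. Replacing one factor at a time and using \eqref{eq:holder} on the other $k-1\ge2h$ factors, we find
\[
|\Lambda_E(\mu)-\Lambda_E(\mu')|\ll\eta\|\wh\mu\|_{2h}^{2h}\ll c_0K^{-C}.
\]
These implied constants do not depend on $c_0$. For small enough $c_0$ we therefore have $\Lambda_E(\mu)\gg K^{-C}$, and Lemma~\ref{lem:degenerate} gives $|S|\ll K^{2C+2}$.

So either $|S|<(8/\eta)^{|\Gamma|}$ or $|S|\ll K^{2C+2}$. In both cases $\log|S|\ll K^{C'}$ for some $C'=C'(h,E)\ge1$. By \eqref{eq:trivial}, $\log N\ll K^{C'}$.
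\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
We may assume $|S|\ge2$. Lemma~\ref{lem:reduced} gives $|S|^h\le C_h^hN/K(S)$, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Constructions}\label{sec:construction}

We prove Theorem~\ref{thm:construction} by building an $E$-free set with small Fourier coefficients and then passing to a random subset.

\subsection{Randomly shifted digits}

The idea of translating Behrend sets at random in a digit construction is due to Shmerkin \cite{shmerkin}, who used it to find Salem sets without three-term progressions. See Liang and Pramanik \cite{liang} and Cruz \cite{cruz} for other equations.

\begin{lemma}\label{lem:digits}
Let $1\le g<h/2$ and $k>2h$. There are a translation-invariant equation $E$ of genus $g$ in $k$ variables and a number $p\in(h-1,h)$ such that, for infinitely many $N$, some $E$-free set $A\subset\ZZ_N$ satisfies $|A|\ge N^{2/h}$ and $\|\wh{\mu_A}\|_p\ll1$. For $g=1$ the equation is $x_1+\dots+x_{k-1}=(k-1)x_k$.
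\end{lemma}

\begin{proof}
Put $l:=k-2g+1$. As $b\to\infty$, Behrend's construction \cite{behrend} (see also \cite{ruzsa}) gives a set $P$ of $b^{1-o(1)}$ integers in $[0,b/l)$ in which $x_1+\dots+x_l=lx_0$ has only constant solutions. Since $2g/h<1$, we may fix an integer $b$ for which $Q:=b^g$ satisfies $|P|^{h/2}>Q$. Fix $p\in(h-1,h)$ with $|P|^{p/2}>Q$, and take
\[
E:\ (x_1+\dots+x_l-lx_0)+\sum_{i=1}^{g-1}b^i(y_i-z_i)=0.
\]
This equation has $k$ variables, $g$ displayed zero-sum parts and exactly $g$ negative coefficients. So its genus is $g$. If the variables lie in $P$, then each bracket has absolute value less than $b$. If moreover $E$ holds modulo $Q$, then reducing modulo $b,b^2,\dots,b^g$ in turn shows that every bracket vanishes. Such a solution is therefore constant on each part.

Let $A_0:=\{0\}$ and
\[
A_{j+1}:=\bigl\{a+Q^j\bigl((\omega_{j,a}+x)\bmod Q\bigr):a\in A_j,\ x\in P\bigr\}\subset[0,Q^{j+1}),
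\]
where the shifts $\omega_{j,a}$, for $j\ge0$ and $0\le a<Q^j$, are independent and uniform in $\ZZ_Q$. Put $N:=Q^n$ and $A:=A_n$, so that $|A|=|P|^n\ge N^{2/h}$.

We show by induction that every solution to $E$ modulo $Q^j$ in $A_j$ is constant on each part. This is clear for $j=0$. Given a solution modulo $Q^{j+1}$ in $A_{j+1}$, the induction hypothesis shows that the variables in any one part share the same $a\in A_j$. The coefficients of the part sum to zero, so $a$ and $\omega_{j,a}$ cancel. The digits $x\in P$ then solve $E$ modulo $Q$, and are constant on each part. This completes the induction and shows that $A$ is $E$-free.

Write a nonzero frequency as $\xi=Q^{n-j-1}\zeta$, with $0\le j<n$, $0<\zeta<Q^{j+1}$ and $Q\nmid\zeta$. Then
\[
\wh{\mu_A}(\xi)=\EE_{x\in P}\,e_Q(-\zeta x)\cdot\frac1{|P|^j}\sum_{a\in A_j}e_{Q^{j+1}}(-\zeta a)\,e_Q(-\zeta\omega_{j,a}).
\]
Given $A_j$, the $|P|^j$ terms of the sum are independent, have mean zero and have modulus one. Hoeffding's inequality gives $\EE|\wh{\mu_A}(\xi)|^p\ll|P|^{-jp/2}$. Hence
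\[
\EE\|\wh{\mu_A}\|_p^p\ll1+\sum_{j\ge0}Q^{j+1}|P|^{-jp/2}\ll1,
\]
and some choice of shifts has the required property.
\end{proof}

\subsection{Random sampling}

The representation counts of a random subset are controlled by the disjointness argument of Erd\H{o}s and Tetali \cite{tetali}.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Take $E$, $p$ and $A\subset\ZZ_N$ from Lemma~\ref{lem:digits}, with $N$ large. Put $n_0:=2(N\log N)^{1/h}<|A|$, and form $S$ by keeping each element of $A$ independently with probability $n_0/|A|$. Then $S$ is $E$-free, and $|S|\ge n_0/2$ with probability $1-o(1)$.

Consider all equations
\begin{equation}\label{eq:pattern}
a_1x_1+\dots+a_jx_j=t,\qquad1\le j\le h,\quad 1\le|a_i|\le h,\quad t\in\ZZ_N,
\end{equation}
with integer coefficients. There are $O(N)$ of them. For one such equation, let $\tau$ be the expected number of pairwise distinct solutions in $S$. By Fourier inversion and \eqref{eq:holder},
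\[
\tau\ll n_0^jN^{-1}\|\wh{\mu_A}\|_j^j.
\]
If $j=h$, then $j>p$ and so $\tau\ll\log N$. If $j<h$, then $j<p$, and H\"older's inequality gives $\tau\ll(n_0N^{-1/p})^j\ll N^{-c}$ for a fixed $c>0$, because $p<h$.

Solutions with disjoint sets of entries are kept independently. So the probability that $S$ contains $u$ mutually disjoint solutions is at most $\tau^u/u!$. This is at most $N^{-2}$ for some $u=u_j$, where $u_j\ll1$ for $j<h$ and $u_h\ll\log N$. By a union bound we can fix $S$ with $|S|\ge n_0/2$ such that no equation \eqref{eq:pattern} has $u_j$ mutually disjoint solutions with pairwise distinct entries.

Let $T_j$ be the largest number of pairwise distinct solutions in $S$ to an equation \eqref{eq:pattern} in $j$ variables, and put $T_0:=1$. A maximal disjoint family of such solutions covers at most $ju_j$ elements, and every such solution has one of these elements in one of its $j$ positions. Therefore $T_j\le j^2u_jT_{j-1}$, and so $T_j\ll\log N$ for all $j\le h$.

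Finally, collect equal entries in a reduced representation. No cancellation occurs, so the result is a pairwise distinct solution to an equation \eqref{eq:pattern}. There are $O(1)$ patterns of equal entries, and hence $m(S)\ll\log N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{behrend} F. A. Behrend, \textit{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{bose} R. C. Bose and S. Chowla, \textit{Theorems in the additive theory of numbers}, Comment. Math. Helv. \textbf{37} (1962/63), 141--147.

\bibitem{chen} S. Chen, \textit{On the size of finite Sidon sequences}, Proc. Amer. Math. Soc. \textbf{121} (1994), 353--356.

\bibitem{conlon} D. Conlon, \textit{Combinatorial theorems relative to sparse sets}, arXiv:2608.01525.

\bibitem{cfsz} D. Conlon, J. Fox, B. Sudakov, and Y. Zhao, \textit{The regularity method for graphs with few 4-cycles}, J. Lond. Math. Soc. \textbf{104} (2021), 2376--2401.

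\bibitem{cruz} A. D. Cruz, \textit{Fourier dimension and translation invariant linear equations}, arXiv:2411.06302.

\bibitem{tetali} P. Erd\H{o}s and P. Tetali, \textit{Representations of integers as the sum of $k$ terms}, Random Structures Algorithms \textbf{1} (1990), 245--261.

\bibitem{jia} X.-D. Jia, \textit{On finite Sidon sequences}, J. Number Theory \textbf{44} (1993), 84--92.

\bibitem{jpx} Y. Jing, C. Pohoata, and M. W. Xu, \textit{Roth-type theorems in $K_{s,t}$-free sets}, arXiv:2601.18738.

\bibitem{kneser} M. Kneser, \textit{Summenmengen in lokalkompakten abelschen Gruppen}, Math. Z. \textbf{66} (1956), 88--110.

\bibitem{liang} Y. Liang and M. Pramanik, \textit{Fourier dimension and avoidance of linear patterns}, arXiv:2006.10941.

\bibitem{pascadi} A. Pascadi, \textit{The sparse regularity method with Schatten norms and entropy}, arXiv preprint (2023).

\bibitem{prendiville} S. Prendiville, \textit{Solving equations in dense Sidon sets}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), 25--34.

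\bibitem{ruzsa} I. Z. Ruzsa, \textit{Solving a linear equation in a set of integers I}, Acta Arith. \textbf{65} (1993), 259--282.

\bibitem{shmerkin} P. Shmerkin, \textit{Salem sets with no arithmetic progressions}, arXiv:1510.07596.

\bibitem{szegedy} B. Szegedy, \textit{Limits of functions on groups}, arXiv:1502.07861.

\bibitem{tung} N. Tung, \textit{Linear equations and chromatic thresholds in $B_h$ sets}, arXiv:2606.30767.

\bibitem{zhang} N. Zhang, \textit{The sparse regularity method for graphs with few even-cycle homomorphisms}, arXiv:2610.35421.

\end{thebibliography}

\end{document}
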